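# Fracturing of brittle beam lattices: exact finite-size scalings and their lattice corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the breaking stress and the breaking pressure for a straight crack of $N$ broken beams in a periodic square beam lattice of width $L$ and finite or infinite height. The result holds for arbitrary beam constants and includes the lattice corrections through relative order $1/N$. Its relative error is $O(\min(N,L-N)^{-3/2})$, uniformly from short cracks to almost severed samples. For equal outer boundary conditions, tensile and hydraulic fracturing have the same scaling function. For a square sample this function is not the tangent formula. The breaking pressure carries an additional correction of relative order $N^{-1/2}$, which no product $\Psi(N)\Phi(N/L)$ can reproduce.

## I. Introduction

Beam lattices are standard models of brittle solids with microstructure [1]. Tzschichholz [2] computed their breaking stress $\sigma_c$ and breaking pressure $P_c$ for straight cracks and analysed both with the ansatz $\Psi(N)\Phi(N/L)$; see also Ref. [3]. The tensile data collapsed with $\Psi=N^{-1/2}$, close to the continuum tangent formula [4]. The hydraulic data required another $\Psi$, which he took from point forces on a continuum crack, and they gave another $\Phi$. He attributed both differences to the lattice. These conclusions rest on numerical data collapse.

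Analytical results exist for simpler problems. Hedgepeth's formula [5] treats a finite crack in an infinite, scalar shear-lag model. Scalar problems of this kind belong to the theory of Toeplitz matrices with a Fisher–Hartwig singularity [6]. Slepyan's Wiener–Hopf method treats semi-infinite lattice cracks [7], including beam lattices in out-of-plane bending [8]. A shifted continuum crack tip is used in Ref. [9]. For antiplane cracks, far-field expansions and cell-size errors have been established rigorously [10]. The in-plane toughness of beam lattices has been computed numerically [11].

The model of Ref. [2] has two further difficulties. A broken beam releases a moment as well as a force, so the problem is matrix valued. Moreover, crack and sample have comparable sizes. We know of no earlier asymptotic expansion for this situation.

Section II defines the model, Sec. III states the results, and Sec. IV proves them.

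## II. The Model

Sites $(n,y)$, with $n$ an integer modulo $L$ and $y$ a half-integer, carry displacements $u,v$ and a rotation $\varphi$. Let $\Delta$ and a bar denote the difference and the mean over the two ends of a beam. Horizontal and vertical beams have the energies

$$
\tfrac12\left[\alpha(\Delta u)^2+\beta(\Delta v-\bar\varphi)^2+\gamma(\Delta\varphi)^2\right],\qquad
\tfrac12\left[\alpha(\Delta v)^2+\beta(\Delta u+\bar\varphi)^2+\gamma(\Delta\varphi)^2\right].
$$

The constants are arbitrary positive numbers. Ref. [2] has $\alpha=1$, $\beta\approx1.39$ and $\gamma\approx0.116$.

The crack consists of the vertical beams $n=1,\dots,N$ between the rows $y=\pm\frac12$. We consider two outer boundary conditions, and also allow $h=\infty$.

* *Free faces:* the lattice has the rows $|y|\le h-\frac12$.
* *Grips:* the rows $y=\pm h$ are rigid bars with $u=\varphi=0$, free to move vertically.

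Ref. [2] uses grips for tension and free faces for pressure, with $h\approx L/2$.

The breaking load is the load at which the axial force in an intact beam of the crack row first reaches the strength $\sigma_{th}$. This is the rule of Ref. [2] as long as the crack runs straight, as it does there.

### A. Tensile Fracturing

Apply a unit tensile load per column. Let $F_j$ be the force in the beam $n=-j$ of the crack row, so that $j=0$ is the tip beam. Then $\sigma_{th}/\sigma_c=F_{\max}:=\max_jF_j$.

### B. Hydraulic Fracturing

Here each broken beam is replaced by an opening force dipole, and there is no remote load. Bueckner's superposition [12] holds exactly on the lattice. The state $v=y/\alpha$, $u=\varphi=0$ has unit force in every intact vertical beam. It balances unit remote tension together with unit *closing* dipoles. Subtracting it from the tensile solution leaves the hydraulic solution, with forces $F_j-1$. Hence

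$$
\frac1{\sigma_c}=\frac1{P_c}+\frac1{\sigma_{th}}\tag{1}
$$

whenever the outer boundary conditions agree. This holds for all $N$, $L$ and $h$, and also for free lateral boundaries.

## III. Results

Put

$$
\rho=\alpha/\beta,\qquad p_\pm=\sqrt{2\rho\pm2},\qquad a=\frac{\alpha}{2p_+},\qquad \lambda=\sqrt{\tfrac14+\gamma/\beta}.
$$

The height enters through a factor $Z(k)$, which equals $1$ for $h=\infty$. With $x=|k|h$,

$$
Z_{\rm free}=\frac{\cosh p_+x-1-p_+^2C_-}{\sinh p_+x+p_+S_-},\tag{2}
$$

$$
Z_{\rm grip}=\frac{(2\rho+1)\cosh p_+x+2\rho+3+(2\rho-1)p_+^2C_-}{I_1}+4\rho\lambda p_+|k|\frac{I_2^2}{I_1^2},\tag{3}
$$

where

$$
C_-=\frac{\cosh p_-x-1}{p_-^2},\qquad S_-=\frac{\sinh p_-x}{p_-},\qquad I_1=(2\rho+1)\sinh p_+x-(2\rho-1)p_+S_-,
$$

$$
I_2=\frac{p_+}{p_-}\cosh\frac{p_+x}2\sinh\frac{p_-x}2-\sinh\frac{p_+x}2\cosh\frac{p_-x}2 .
$$

These expressions are real for $\rho<1$ and regular at $\rho=1$. The last term of Eq. (3) is $O(1/h)$. It comes from a boundary layer of rotations at the grips.

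Write $D=-i\partial$. Let $W$ be the opening of a periodic continuum crack $0<\xi<\ell$. That is, $W$ is the $L$-periodic finite-energy solution of

$$
a|D|Z(D)W=1\ \text{ on the crack},\qquad W=0\ \text{ elsewhere}.\tag{4}
$$

Its tip coefficients are defined by $aW=K_0\xi^{1/2}+K_1\xi^{3/2}+\dots$

**Theorem.** *There are constants $\delta,A_j,B_j$, depending only on $\alpha,\beta,\gamma$ and given by Eqs. (19)–(21), with the following property. Fix $\varepsilon>0$, let $h\ge\varepsilon L$, and let $m=\min(N,L-N)$ be sufficiently large. Take $\ell=N+1-2\delta$. Then for each fixed $j$*

$$
F_j=A_jK_0+B_jK_1+O(N/m^2),\tag{5}
$$

*uniformly in $N,L,h$. Here $K_0\asymp Nm^{-1/2}$ and $K_1=O(Nm^{-3/2})$. The maximum $A=\max_jA_j$ is attained and positive, and*

$$
\frac{\sigma_{th}}{\sigma_c}=\frac{\sigma_{th}}{P_c}+1=AK_0+BK_1+O(N/m^2).\tag{6}
$$

Here $B=B_j$ at the maximizing index. In case of a tie, take the largest $B_jK_1$. When the tip beam is the one that breaks, Eq. (6) holds with $A_0$ and $B_0$.

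### A. Tensile Fracturing

For $h=\infty$ and $r=\pi\ell/2L$, Eq. (6) becomes the lattice tangent formula

$$
\frac{\sigma_{th}}{\sigma_c}=\sqrt{\frac{2L}\pi\tan r}\,\left[A-\frac{\pi B}{6L}\,\frac{2+\cos2r}{\sin 2r}\right]+O(N/m^2).\tag{7}
$$

Letting $L\to\infty$ gives

$$
\sigma_{th}/\sigma_c=A\sqrt{N+N_0}+O(1/N),\qquad N_0=1-2\delta-B/A.\tag{8}
$$

At fixed $N/L$ and $h/L$ we obtain, now with $r=\pi N/2L$,

$$
\sqrt N\,\frac{\sigma_c}{\sigma_{th}}=\Phi+O(1/N),\qquad \Phi=\frac{\sqrt{r\cot r}}{A\,\Omega(r)}.\tag{9}
$$

The continuum factor $\Omega(r)$ is given by Eq. (17), with the last term of Eq. (3) omitted. For small $r$,

$$
A\Phi=1-\frac{r^2}6\Big[1+12\sum_{j\ge1}j\big(1-Z(2\pi j/L)\big)\Big]+O(r^4).\tag{10}
$$

The tangent formula has the bracket equal to $1$. We show below that $Z_{\rm free}<1<Z_{\rm grip}$. The tangent formula is therefore not the scaling function at any finite aspect ratio, and the two boundary conditions deviate from it in opposite directions. For the square samples and constants of Ref. [2], Eqs. (2) and (3) give a bracket of about $0.7$ with grips and about $1.9$ with free faces.

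### B. Hydraulic Fracturing

Equations (1) and (9) give, with the same $\Phi$,

$$
\sqrt N\,\frac{P_c}{\sigma_{th}}=\Phi+\frac{\Phi^2}{\sqrt N}+O(1/N).\tag{11}
$$

Thus pressure data approach their limit as $N^{-1/2}$, while tensile data approach it as $N^{-1}$ or faster. The difference between the two limiting curves in Ref. [2] is caused by the change from grips to free faces.

No product $\Psi(N)\tilde\Phi(N/L)$ represents $P_c$ with relative error $o(N^{-1/2})$. If one did, the ratio of the pressures at equal $N$ and two fixed values of $N/L$ would be constant to that accuracy. By Eq. (11) this ratio is

$$
\frac{\Phi_1}{\Phi_2}\left[1+\frac{\Phi_1-\Phi_2}{\sqrt N}+O(1/N)\right],
$$

and $\Phi$ is not constant, since it vanishes as $N/L\to1$.

The Euler–Maclaurin formula shows that the function proposed in Ref. [2] obeys $1/\Psi=\sqrt N+\frac2\pi\zeta(\frac12)+O(N^{-1/2})\approx\sqrt N-0.93$. Equation (11) requires $\sqrt N-\Phi$ in its place. That proposal therefore has a correction of the right order, but uses a number where a function is needed.

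## IV. Derivation

We reduce the problem to the crack row and construct an accurate trial opening. Reciprocity then converts its residual into an error bound for a single beam force.

Below, $c>0$ and all implied constants are independent of $N,L,h$. For symbols independent of $h$, every estimate $O(|k|^e)$ may be differentiated, each derivative lowering $e$ by one. Such a term contributes $O(|n|^{-1-e})$ to the convolution kernel, by dyadic decomposition in $k$ and integration by parts.

### A. Reduction to the crack row

Keep all beams, but give those of the crack row a stress-free extension $w(n)$ and bend $\theta(n)$. Put $X=(w,\theta)^T$. By mirror symmetry these beams carry no shear. Their force and moment form the vector $e_1-TX$, where $T$ is a symmetric convolution and $\langle X,TX\rangle$ is twice the energy induced by $X$. The crack problem is to find $X$ supported on the crack with $TX=e_1$ there.

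Let $S_h(k)$ be the symbol of $T$. Let $S=S_\infty$, and let $t$ be the convolution on $\mathbb Z$ with symbol $S$. Put

$$
s=2\sin\tfrac k2,\qquad b=\frac{\gamma}{2\lambda},\qquad \nu=\frac\gamma\alpha+\frac\gamma\beta .
$$

**Lemma 1.** *$S$ is analytic and positive definite for $0<|k|\le\pi$, and analytic up to $k=0$ from either side. It satisfies $S(-k)=\overline{S(k)}$ and*

$$
S\binom1{ik}=a|k|\binom1{i\nu k}+O(|k|^3),\qquad S_{22}=b+O(k^2).\tag{12}
$$

*For $k\in2\pi\mathbb Z/L$ with $0<|k|\le\pi$,*

$$
(S_h-S)\binom1{ik}=a|k|(Z-1)e_1+e^{-c|k|h}\binom{O(|k|^3)}{O(k^2)},\qquad (S_h-S)_{22}=O(k^2)e^{-c|k|h}.\tag{13}
$$

*Also $S_h(0)={\rm diag}(0,b+O(e^{-ch}))$ and $S_h\ge c\,{\rm diag}(|s|,1)$.*

*Proof.* Take fields $(iu,v,i\varphi)e^{ikn}$ and $X=(w,i\theta)e^{ikn}$, with $k>0$. The vertical beams carry $F=\alpha\Delta v$, $Q=\beta(\Delta u+\bar\varphi)$ and $M=\gamma\Delta\varphi$. With $\bar s=\cos\frac k2$, equilibrium reads

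$$
\Delta Q=\alpha s^2u,\qquad \Delta F=\beta s(sv-\bar s\varphi),\qquad \Delta M=\bar Q-\beta\bar s(sv-\bar s\varphi)+\gamma s^2\varphi .
$$

Continue the solution in $y>0$ by fictitious rows. The conditions at $y=0$ are then $Q=0$, $2\bar v=w$ and $2\bar\varphi=\theta$. At $y=h$ they are $F=Q=M=0$ for free faces and $u=v=\varphi=0$ for grips.

For $k$ away from zero, the horizontal beams alone make this block tridiagonal system uniformly positive. Its inverse is analytic in $k$ and decays exponentially in $y$ [13]. This proves all claims in that range.

For small $k$, consider modes $e^{k\mu y}$. On them $\Delta$ and the bar become $\tau=2\sinh\frac{k\mu}2$ and $\bar\tau=\cosh\frac{k\mu}2$. Put

$$
a_1=\frac{s^2}\beta-\frac{\tau^2}\alpha,\quad a_2=\frac{s^2}\alpha-\frac{\tau^2}\beta,\quad d_1=\bar\tau^2+\gamma a_1,\quad d_2=\bar s^2+\gamma a_2 .
$$

The characteristic equation is $\tau^2a_1d_2=s^2a_2d_1$, a cubic in $\tau^2$.

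Two *fast* modes have $\tau^2=\beta/\gamma+O(k^2)$, so that $|\bar\tau/\tau|=\lambda+O(k^2)$. Normalized by $\varphi=1$, they have

$$
u=-\bar\tau/\tau+O(k^2),\qquad M=\gamma\tau,\qquad v,F=O(k),\qquad Q=O(k^2).
$$

Four *slow* modes have bounded $\mu$. By Weierstrass preparation, $\mu$ solves an even quartic whose coefficients are analytic in $k^2$. At $k=0$ it is $\mu^4-2\rho\mu^2+1=0$, which has no purely imaginary root. Substitution verifies the null vector

$$
(u,v,\varphi)=k^{-2}\left(\frac{\bar\tau\tau^2}{\alpha sd_1},\ \frac{\bar ss^2}{\alpha\tau d_2},\ \frac{\tau a_1}{sd_1}\right).
$$

It is analytic in $\mu$. We may therefore replace $\mu$ by differentiation of a function $f(ky)$ annihilated by the quartic, which also covers double roots. Up to relative errors $O(k^2)$,

$$
\begin{gathered}
f''''-2\rho f''+f=0,\qquad F=f,\qquad Q=f',\qquad M=\gamma k\,(f/\alpha-f''/\beta),\\
ku=f''/\alpha,\qquad kv=(2\rho f'-f''')/\alpha,\qquad \varphi=kv-f'/\beta .
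\end{gathered}\tag{14}
$$

Let $g_0$ and $g_1$ be the amplitudes of the fast modes decaying away from $y=0$ and $y=h$. Up to $O(k^2)$ times the amplitudes, the conditions at $y=0$ become

$$
f'(0)=0,\qquad f'''(0)=-\alpha kw/2,\qquad 2\bar\tau g_0=\theta-kw .
$$

On a free face, $M=0$ makes $g_1$ of relative order $k$, and there remains $f(x)=f'(x)=0$. On a grip, $g_1=f'(x)/\beta$, and there remains

$$
f'''(x)=2\rho f'(x),\qquad f''(x)=\rho\lambda kf'(x).
$$

When the term in $\lambda$ is dropped, integration by parts gives in both cases

$$
\int_0^x\left(f''^2+2\rho f'^2+f^2\right)=f(0)f'''(0).\tag{15}
$$

So the limiting problem is uniquely solvable, and so are the half-line problems at either end. Use modes decaying from either end as a basis. The $6\times6$ system is then uniformly invertible for $2\pi\varepsilon\le x\le\infty$ and small $k$.

The slow modes couple the two ends by $O(e^{-cx})$. The fast modes couple them by $O(e^{-ch})$, which is $O(k^4e^{-c'x})$. Hence the errors in $S_h-S$ carry a factor $e^{-cx}$. For $h=\infty$ the system is analytic in $k$.

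For $(w,\theta)=(1,k)$ we have $f=O(k)$ and $g_0=O(k^3)$. Therefore

$$
-F(0)=ak\,\frac{p_+f(0)}{f'''(0)}+O(k^3),\qquad M(0)=O(k^2).
$$

On the half-line, $f'''(0)=p_+f(0)$ and $f''(0)=-f(0)$. With Eq. (14) this gives the first part of Eq. (12). For $(w,\theta)=(0,1)$ we have $f=O(k^2)$ and $-M(0)=b+O(k^2)$.

It remains to evaluate $p_+f(0)/f'''(0)$. Put $\mu_{1,2}=(p_+\pm p_-)/2$, and let $d$ be the distance from $x$. Without the term in $\lambda$, $f$ is the combination with $f'(0)=0$ of

* $\cosh\mu_1d-\cosh\mu_2d$ and $\mu_2\sinh\mu_1d-\mu_1\sinh\mu_2d$, for free faces;
* $\mu_2^2\cosh\mu_1d-\mu_1^2\cosh\mu_2d$ and $\mu_1\sinh\mu_1d-\mu_2\sinh\mu_2d$, for grips.

This yields Eq. (2) and the first term of Eq. (3). By Green's identity, the term in $\lambda$ adds $p_+\rho\lambda k\,[f'(x)/f'''(0)]^2+O(k^2e^{-cx})$, where $|f'(x)/f'''(0)|=|2I_2/I_1|$. This proves Eq. (13).

Without that positive term, $p_+/Z$ is the minimum of the integral (15) under $f(0)=1$, $f'(0)=0$. Free faces add the constraints $f(x)=f'(x)=0$, and grips add none. Comparison with the half-line gives $Z_{\rm free}<1<Z_{\rm grip}$. Also $Z\asymp1$ for $x\ge2\pi\varepsilon$, so the lower bound on $S_h$ follows from Eqs. (12) and (13).

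At $k=0$, a constant $w$ costs no energy, and $\gamma\Delta^2\varphi=\beta\varphi$. This gives $S_h(0)$. ∎

### B. The continuum opening

Since $Z\asymp1$, Eq. (4) has a unique solution. Write it as $a|D|W=P$ on the crack, where

$$
P=1-\omega*W,\qquad \omega(\xi)=\frac aL\sum_{k\ne0}|k|(Z-1)e^{ik\xi},\qquad \omega^{(i)}=O(L^{-2-i}).
$$

**Lemma 2.** *With $\vartheta=\pi(\xi-\ell/2)/L$ and $r=\pi\ell/2L$,*

$$
aW'=-\frac{\Omega(\vartheta)\sin\vartheta}{\sqrt{\sin^2r-\sin^2\vartheta}}.\tag{16}
$$

*The function $\Omega$ is even, and it is analytic and uniformly bounded in a strip $|{\rm Im}\,\vartheta|\le c$. Moreover*

$$
\Omega(r)=\frac1\pi\int_{-r}^r\frac{P\cos\vartheta\,d\vartheta}{\sqrt{\sin^2r-\sin^2\vartheta}}\ \ge\ c.\tag{17}
$$

*Proof.* For $Z=1$ the solution is Westergaard's opening $W_\infty$ [4], which has $\Omega=1$. Its stress $1-a|D|W_\infty$ is nonnegative with integral $L$. Hence $a|k||\hat W_\infty(k)|\le L$.

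Testing the equation for $W-W_\infty$ with $W-W_\infty$ gives

$$
\sum|k||\hat W-\hat W_\infty|^2\lesssim\sum|k|(Z-1)^2|\hat W_\infty|^2\lesssim L^3 .
$$

Thus $\hat W(k)=O(L^2)$ for $k\ne0$. So $P$ is analytic and bounded in a strip, and it has mean $1$.

Substitute $z=\tan\vartheta$ and $z_0=\tan r$. By conformal invariance the equation becomes $a|D_z|W=LP/[\pi(1+z^2)]$ on $(-z_0,z_0)$. The classical inversion formula [14] gives

$$
\sqrt{z_0^2-z^2}\;a\frac{dW}{dz}=-\frac L{\pi^2}\,{\rm p.v.}\!\int_{-z_0}^{z_0}\frac{\sqrt{z_0^2-z'^2}\;P\,dz'}{(1+z'^2)(z-z')}=:I(z).
$$

Write this as a contour integral around the cut, and deform it to two fixed loops around $\pm i$. There is no contribution from infinity. Hence $I$ is odd, analytic near the extended real axis, and $O\big(L/[(1+|z|)\cos r]\big)$ there.

Equation (16) follows with $\Omega=-(\pi/L)\cos r\,(1+z^2)I(z)/z$, which is bounded. Putting $z=z_0$ gives the equality in Eq. (17).

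Suppose $\Omega(r)=0$. Then $W'$ has finite energy and solves the homogeneous version of Eq. (4). So $W=0$, which is impossible.

After the crack is rescaled to a fixed interval, the equation depends smoothly on $r$, $L/h$ and $\lambda/h$. So does $\Omega(r)$. Furthermore, $\Omega(r)\to1$ uniformly in each of the following limits:

* As $L/h\to0$, because $P\to1$.
* As $r\to0$, because the energy bound gives $\|W\|_1=O(\ell^2)$, so that again $P\to1$.
* As $r\to\pi/2$, because the weight in Eq. (17) becomes uniform and $P$ has mean $1$.

Compactness and connectedness now give $\Omega(r)\ge c$. ∎

Expanding Eq. (16) at the tip yields

$$
K_0=\Omega(r)\sqrt{\frac{2L}\pi\tan r},\qquad \frac{K_1}{K_0}=-\frac\pi{3L}\left[\frac{2+\cos2r}{2\sin2r}+\frac{\Omega'(r)}{\Omega(r)}\right].\tag{18}
$$

This gives the sizes stated in the theorem, and it turns Eq. (6) into Eqs. (7)–(9). For small $r$, Eq. (17) gives $\Omega(r)=1-\omega(0)\pi\ell^2/8a+O(r^4)$, which is Eq. (10).

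Equation (16) and Cauchy's estimates also show two facts that we need below:

* $\xi^{-1/2}W$ is analytic and $O(Nm^{-1/2})$ in a disc $|\xi|\le cm$.
* $W^{(i)}=O(N\xi^{-i})$ for $i\ge1$ and $m\lesssim\xi\le3\ell/4$.

### C. The lattice constants

From now on $z=e^{-ik}$ denotes the shift to the right. Put $\varpi=(1-z)+\frac12(1-z)^2=ik+O(k^3)$ and

$$
E=\begin{pmatrix}1&0\\ \varpi&1\end{pmatrix}\begin{pmatrix}1&\nu(1-z)\\0&1\end{pmatrix},\qquad \Lambda={\rm diag}(\sqrt{1-z},1),\qquad R=(E\Lambda^{-1})^*S\,E\Lambda^{-1}.
$$

By Eq. (12), the terms of order $k|k|$ cancel in the off-diagonal entries of $E^*SE$. The diagonal entries are even. Hence $R$ is positive definite on the whole circle, and $R(0)={\rm diag}(a,b)$. Both $R$ and $R^{-1}$ are smooth up to $O(|k|^{5/2})$, so their Fourier coefficients are $O(|n|^{-7/2})$.

We use the Gohberg–Krein theorem [15]: a positive definite matrix function with an absolutely convergent Fourier series factors as $R=H^*H$, where $H^{\pm1}$ are absolutely convergent power series in $z$. The normalization $H(0)>0$ makes $H$ unique, and its coefficients are then real.

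The identities $H=(H^{-1})^*R$ and $H^{-1}=R^{-1}H^*$ show that the coefficients of $H^{\pm1}$ are $O(n^{-7/2})$. Thus

$$
S=G^*G,\qquad G=H\Lambda E^{-1}=\sum_{n\ge0}G_nz^n,\qquad G_n=O(n^{-3/2}).
$$

The constants of the theorem are

$$
\delta=\tfrac14-\left[H(1)^{-1}H'(1)\right]_{11},\tag{19}
$$

$$
A_j=\frac{\sqrt\pi}{2a}\sum_{n=0}^j(G_ne_1)\cdot H(1)e_1,\tag{20}
$$

$$
B_j=-\frac{3\sqrt\pi}{4a}\sum_{n=0}^j(G_ne_1)\cdot\left[(j-n+\delta+\tfrac14)H(1)+H'(1)\right]e_1 .\tag{21}
$$

The partial sum $\sum_{n\le j}G_ne_1$ is the coefficient of $z^j$ in $Ge_1/(1-z)$. It is asymptotic to $(\pi j)^{-1/2}H(1)e_1$. Since $|H(1)e_1|^2=a$, we get $A_j\sim1/(2\sqrt j)$. So $\max A_j$ is attained and positive.

As a check, take the scalar symbol $a|s|$ of the shear-lag model, with $E=1$ and $H=\sqrt a$. Then $\delta=\frac14$, $A=\sqrt\pi/2$ and $B=-\frac34A$. Equation (8) becomes $\frac12\sqrt{\pi(N+5/4)}$. This agrees with Hedgepeth's exact factor $\frac{\sqrt\pi}2\Gamma(N+2)/\Gamma(N+\frac32)$ [5].

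### D. The weight function

We use a lattice version of Bueckner's weight function [12]. Fix an intact beam $-j$. Let $Y$ minimize $\langle Y,TY\rangle$ among sequences supported on the crack and the site $-j$, with $Y(-j)=e_1$. Then $TY=0$ on the crack. By the symmetry of $T$,

$$
F_j=\langle Y,e_1-T\tilde X\rangle\quad\text{for every }\tilde X\text{ supported on the crack}.\tag{22}
$$

Also $\langle Y,TY\rangle\le\alpha$. The Fourier coefficients of $|s|$ are $-4/[\pi(4n^2-1)]$. Lemma 1 therefore gives, uniformly in $j$,

$$
\sum_{n\bmod L}\ \sum_{i\ge1}\frac{|Y_1(n+i)-Y_1(n)|^2}{i^2}+\|Y_2\|_2^2=O(1).
$$

It follows that the means of $|Y_1|$ over two nested intervals of comparable lengths, at most $L$, differ by $O(1)$. The mean over $m/2$ intact beams next to a tip is $O(1)$. Hence the mean of $|Y|$ within distance $2^im$ of a tip is $O(1+i)$.

Call a sequence on $\mathbb Z$ *negligible* if it is

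$$
O\left(Nm^{-3}(1+|n|/m)^{-4/3}\right).
$$

We use the same word for its $L$-periodization and for mirror images about the crack centre. By the bound on the means, a negligible sequence contributes $O(N/m^2)$ to Eq. (22). Convolution with a kernel $O(|n|^{-3/2})$ preserves negligibility. A periodic sequence that is $O(N/mL^2)$ is negligible.

A residual moment may be larger. Suppose that $g$ is supported on the crack, with $g=O(N/mL)$ and $\Delta g=O(N/mL^2)$ inside it. Then

$$
\langle Y_2,g\rangle=O(N/m^2).\tag{23}
$$

To see this, note that Lemma 1 gives $S_he_2=b(i\sin k,1)^T+O(k^2)$, apart from an exponentially small term at $k=0$. Let $\nabla$ be the central difference. Up to that small term,

$$
0=\langle Y,Te_2g\rangle=b\langle Y_2,g\rangle+b\langle Y_1,\nabla g\rangle+O(\|\Delta Y\|_2\|\Delta g\|_2).
$$

The last term is $O(N/mL)$. The sequence $\nabla g$ is negligible except at the sites adjoining the tips. There it is $O(N/mL)$, and $Y_1=O(1)$. This proves Eq. (23).

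### E. The trial opening

Use a smooth partition on the scale $\ell$ to split $W=W_l+W_r$. Here $W_l$ is supported in $[0,3\ell/4]$ and equals $W$ on $[0,\ell/4]$, and $W_r$ is its mirror image. We first work with $W_l$ on the infinite line. Site $n$ corresponds to $\xi=n-\delta$.

Let $m'$ be a small fixed multiple of $m$. By Lemma 2, the Riemann–Liouville derivative $\partial^{1/2}W$ extends analytically across $\xi=0$. Cut it off smoothly between $|\xi|=m'/2$ and $|\xi|=m'$, and call the result $\psi$. Then

$$
\psi^{(i)}=O(Nm^{-1/2-i}),\qquad a\psi(0)=\tfrac{\sqrt\pi}2K_0,\qquad a\psi'(0)=\tfrac{3\sqrt\pi}4K_1.\tag{24}
$$

The function $V=\partial^{-1/2}(1_{\xi>0}\psi)$ equals $W_l$ for $\xi\le m'/2$.

Let $\xi_n=n-\delta-\frac14$ and $\psi_n=\psi(\xi_n)$. Let $\Pi_+$ and $\Pi_-$ restrict a sequence to $n\ge1$ and $n\le0$, respectively. Then

$$
H^{-1}\Pi_+He_1\psi=e_1\Pi_+\psi+\eta,\qquad \eta=H^{-1}\Pi_+He_1\Pi_-\psi=O(Nm^{-1/2}n^{-5/2}).
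$$

Let $q=(q_1,q_2)^T$ be the left-hand side, truncated at $n=2m'$. The discarded tail is negligible. We have $\|q_1\|_1=O(Nm^{1/2})$ and $\|q_2\|_1=O(Nm^{-1/2})$.

The choice (19) of $\delta$ gives the quadrature formula

$$
\sum_nq_1(n)\phi(\xi_n)=\int_0^\infty\psi\phi\,d\xi+O(Nm^{-3/2})\tag{25}
$$

whenever $\phi^{(i)}=O(m^{-i})$ on $[-m',\frac52m']$ for $i\le2$. Indeed, by the midpoint rule $\Pi_+\psi$ contributes $\int_0^\infty\psi\phi-(\frac14-\delta)\psi(0)\phi(0)$. Since $\sum n^2|H_n|<\infty$, the part $\eta_1$ contributes $[H(1)^{-1}H'(1)]_{11}\psi(0)\phi(0)$. Both statements hold within the error shown, and the two boundary terms cancel.

The kernel of $(1-z)^{-1/2}$ is, for $n\ge0$,

$$
\kappa(n)=\frac{\Gamma(n+\frac12)}{\sqrt\pi\,\Gamma(n+1)}=\frac{1+O(n^{-2})}{\sqrt{\pi(n+\frac14)}},
$$

and this expansion may be differentiated in real $n$. Let $\chi$ be a smooth cutoff, equal to $1$ for $|\xi|\le3m'$ and to $0$ for $|\xi|\ge4m'$. Define

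$$
X_l=E\binom{U}{q_2},\qquad U=\chi\,(\kappa*q_1)+W_l-\chi V .
$$

This sequence is supported on the crack. It decomposes as

$$
X_l=E\Lambda^{-1}q+Ee_1(W_l-V)-Ee_1(1-\chi)(\kappa*q_1-V).\tag{26}
$$

We compare $tX_l$ with $\mathcal TW_l$, where $\mathcal T=a(1,\nu\partial)^T|D|$.

We use the following *comparison estimate*. Suppose that a lattice convolution has kernel $O(|n|^{-3/2})$. Suppose also that its symbol differs from a continuum symbol by $O(|k|^e)$ near $0$, with $e\ge\frac12$. Apply both operators to a function supported in $|\xi|\lesssim d$ whose $i$-th derivatives are $O(d^{-i})$. The results differ by

$$
O\left(d^{-e}(1+|n|/d)^{-3/2}\right).\tag{27}
$$

For frequencies $|k|\lesssim1$ this follows by dyadic decomposition and integration by parts. The remaining part of the function decays rapidly and is smaller than any power of $1/d$.

*Second term of Eq. (26).* The function $W_l-V$ is smooth. Its dyadic pieces have scale $d=2^im$ and size $O(N(1+i))$. Equations (12) and (27), with $e=3$, show that $tEe_1(W_l-V)-\mathcal T(W_l-V)$ is negligible.

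*Third term.* By Eq. (25) and the expansion of $\kappa$, the $i$-th derivative of $\kappa*q_1-V$ is $O(Nm^{-3/2}\xi^{-1/2-i})$ for $\xi\ge3m'$. The dyadic pieces therefore have size $O(Nm^{-2}2^{-i/2})$. Apply Eq. (27) with $e=1$ and continuum symbol zero. The image of this term under $t$ is negligible.

*First term.* Since $t=G^*G$, we have, up to a negligible sequence,

$$
tE\Lambda^{-1}q=G^*\Pi_+He_1\psi=G^*He_1\psi-J,\qquad J=G^*\Pi_-He_1\psi .\tag{28}
$$

The operator $G^*$ involves only sites to the right, so **$J$ vanishes for $n\ge1$**. Moreover

$$
G^*He_1=SE\Lambda^{-1}e_1=a\binom1{i\nu k}(-ik)^{1/2}e^{ik/4}+O(|k|^{5/2}).\tag{29}
$$

By Eq. (27), $G^*He_1\psi$ differs negligibly from $a(1,\nu\partial)^T(-\partial)^{1/2}\psi$ at $\xi=n-\delta$. For $\xi>0$ this smooth function equals $\mathcal TV$, because $(-\partial)^{1/2}$ also involves only points to the right.

For $n\le-m/3$ we instead convolve $q$ directly with the kernel of $SE\Lambda^{-1}$. By Eq. (29), its first column is the continuum kernel up to $O(|n|^{-7/2})$. Its second column is $O(|n|^{-3})$, because $SEe_2$ is smooth up to $O(k^2)$. Equation (25) and the bounds on $\|q_i\|_1$ again give $\mathcal TV$, up to a negligible error.

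Altogether, up to negligible terms,

$$
tX_l=\begin{cases}\mathcal TW_l-J,& n>-m/3,\\ \mathcal TW_l,& n\le-m/3.\end{cases}\tag{30}
$$

In the first line, $\mathcal TW_l$ is continued smoothly from $\xi>0$, as just described.

### F. Completion of the proof

Let $\tilde X$ be $X_l$ plus its mirror image, where the reflection is $(w,\theta)(n)\mapsto(w,-\theta)(N+1-n)$. The operator $T$ is the periodization of $t$ plus a correction with symbol $S_h-S$.

Consider the action of this correction on $X_l$. We have $\|U\|_1\lesssim N^2\log(eN/m)\lesssim NL^2/m$. By Eq. (13):

* The action on $Ee_2q_2$ has kernel $O(L^{-3})$ and is negligible.
* The second component of the action on $Ee_1U$ has kernel $O(L^{-3})$, with differences $O(L^{-4})$. It satisfies the hypotheses of Eq. (23).
* The first component has kernel $\omega+O(L^{-4})$. The remainder contributes $O(N/mL^2)$ and is negligible.

In the last item we may replace the lattice convolution $\omega*U$ by the integral $\omega*W_l$. The reason is that $\sum U\phi=\int W_l\phi+O(N/m)$ whenever $\phi^{(i)}=O(L^{-i})$. For the smooth part $W_l-\chi V$ this is the midpoint rule. For $\chi(\kappa*q_1)$, move the convolution onto $\chi\phi$. It gives $(-\partial)^{-1/2}(\chi\phi)(\xi_n)+O(m^{-3/2})$, since the two symbols differ by $O(|k|^{3/2})$. Then apply Eq. (25).

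Now periodize Eq. (30), add the mirror image and the correction, and use Eq. (4). On the crack, the first components of the continuum terms sum to $1$. The second component of $\mathcal TW$ is $-\nu\omega'*W$, which also satisfies the hypotheses of Eq. (23).

The continued continuum terms have $i$-th derivatives $O(Nm^{-1-i})$. By Taylor's theorem, these identities persist up to $O(Nm^{-3})$ at any bounded distance beyond a tip. Therefore, on the crack and at a fixed site $-j$,

$$
e_1-T\tilde X=J+e_2g+\text{negligible terms},
$$

where the restriction of $g$ to the crack is as in Eq. (23). Equations (22) and (23) give

$$
F_j=\sum_{n=0}^j(G_ne_1)\cdot(He_1\psi)(n-j)+O(N/m^2).
$$

For bounded $n$, Taylor expansion gives

$$
(He_1\psi)(n)=H(1)e_1\psi(0)+\left[\xi_nH(1)-H'(1)\right]e_1\psi'(0)+O(Nm^{-5/2}).
$$

Inserting Eq. (24) proves Eq. (5), with the constants (20) and (21).

It remains to take the maximum over $j$. By symmetry we may assume $j\le(L-N)/2$. For $j<m/3$, the middle expression in Eq. (28) is $O(Nm^{-1/2}(1+j)^{-1/2})$ at $n=-j$, because $G_n=O(n^{-3/2})$. All other contributions to $T\tilde X$ are $O(N/m)$ by the bounds on $W$. The same bound holds for the whole of $T\tilde X$ when $j\ge m/3$. Thus, uniformly in $j$,

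$$
|F_j|\lesssim Nm^{-1/2}(1+j)^{-1/2}+N/m .
$$

Since $K_0\ge cNm^{-1/2}$ and $A>0$, the maximum is attained at a bounded $j$. Since $K_1/K_0=O(1/m)$, that $j$ has $A_j=A$ for large $m$. Together with Eq. (1), this proves Eq. (6). ∎

## V. Conclusions

For periodic beam lattices, Eq. (6) replaces the empirical scaling forms of Ref. [2] by an expansion with a proved, uniform error. To this accuracy the microstructure at the tip enters through three constants: an amplitude $A$, a tip shift $\delta$, and a coupling $B$ to the next term of the continuum opening. Grips add one boundary length $\lambda$.

Two separate effects account for the hydraulic anomaly. The first is the unit background force in Eq. (1), a lattice effect of relative order $N^{-1/2}$. The second is the change of outer boundary conditions, a continuum effect that persists as $L\to\infty$.

Some questions remain open. We have no closed form for the factor $H$, and we have not proved that the crack stays straight for all beam constants. For free lateral boundaries only Eq. (1) is established here.
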